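\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\osc}{\mathop{\mathrm{osc}}\nolimits}
\newcommand{\Var}{\mathop{\mathrm{Var}}\nolimits}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Rot}{\mathrm{Rot}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\eps}{{\varepsilon}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
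\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}

\title[Non-stationary random dynamics on the circle]{Non-stationary version of the Antonov--Malicet Theorem for random circle homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an arbitrary sequence of independent random circle homeomorphisms either almost preserves a non-random sequence of measures, or contracts the complement of a finite random set. Under a uniform non-degeneracy condition the contraction is exponential, with explicit bounds of optimal order on its rate and on the size of the exceptional set. We deduce criteria for synchronization and for exponential loss of memory, an Ergodic Theorem, and a Central Limit Theorem. No stationarity, minimality, smoothness or moment conditions are assumed.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

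Random compositions of circle homeomorphisms tend to bring orbits together. For projective maps this goes back to Furstenberg. For general homeomorphisms it was discovered by Antonov~\cite{A} and, independently, by Kleptsyn and Nalskii~\cite{KN}, under minimality assumptions; see also~\cite{DKN}. The definitive statement for identically distributed maps is due to Malicet.

\begin{theorem}[Malicet~\cite{M}]\label{t.malicet}
Let $f_1,f_2,\dots$ be independent identically distributed random homeomorphisms of the circle, and assume that no probability measure is preserved by almost all of them. Then almost surely there is a finite set $R$ such that the compositions $f_n\circ\dots\circ f_1$ contract every closed arc disjoint from $R$ exponentially fast.
\end{theorem}

Much of the ergodic theory of random dynamics on the circle rests on this contraction. Its proof uses a stationary measure and an invariance principle for a measure-preserving skew product. Suppose now that the maps remain independent, but that $f_n$ has a law $\mu_n$ depending on~$n$, as happens for a noisy oscillator driven by an arbitrary external signal. Then neither of these tools is available. Does the contraction survive?

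Gorodetski and Kleptsyn~\cite{GK1} proved a non-stationary Ergodic Theorem under a uniform loss of memory hypothesis, which they call the Standing Assumption. They verified it for projective maps of the circle by showing that orbits synchronize, and stated the expectation that a similar result holds for general circle homeomorphisms (see the last remark in \cite[Section~4]{GK1}). Other cases are known: exponential growth for matrix products~\cite{Gol,GK2} and an Ergodic Theorem for isometries~\cite{Mo}. For general circle homeomorphisms, the closest result we know is due to Choi~\cite{C}. He obtained contraction and synchronization with exponential probability bounds by the pivoting technique, and observed that these persist when the $\mu_n$ vary within a suitable neighborhood of one fixed measure.

In this paper we treat arbitrary sequences $(\mu_n)$. To a random homeomorphism $f$ we attach a coordinate-free number $\kappa(f)\in[0,1]$, which measures how far $f$ is from sending some measure to a non-random one. The basic result is a finite-time estimate (Theorem~\ref{t.finite}): \emph{if $\kappa(f_k)>\delta$ for all $k$, then $f_n\circ\dots\circ f_1$ sends a random union of at most $8/\delta$ arcs, of expected length at most $e^{-\delta^2n/8}$, onto a set of expected length at least $1-e^{-\delta^2n/8}$.} We also prove:
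\begin{itemize}
\item an alternative between almost invariant measures and contraction, valid with no hypotheses besides independence (Theorem~\ref{t.alt});
\item the existence of coordinates in which all short arcs are contracted on average in a single step (Theorem~\ref{t.coord});
\item the non-stationary version of Theorem~\ref{t.malicet}, with a sharp bound for the rate (Theorem~\ref{t.rate});
\item necessary and sufficient conditions for the Standing Assumption and for synchronization, which then hold at an exponential rate, together with the resulting limit theorems (Theorem~\ref{t.erg}).
\end{itemize}
The last item confirms the expectation of~\cite{GK1}. To our knowledge, Theorems~\ref{t.finite} and~\ref{t.coord} are new even for identically distributed maps.

The invariance principle is replaced by a duality argument. The Hahn--Banach Theorem provides a function $\xi(f,x)$, of bounded variation in $x$, whose average is zero when the point $x$ is prescribed and negative when its image $f(x)$ is prescribed. This function is a substitute for the missing derivative: its sums along orbits are very negative only where the composition expands.

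\section{Preliminaries}

Let $S^1=\R/\Z$, with the usual distance $d$, and let $|A|=\Leb(A)$. An \emph{arc} is a connected subset of $S^1$. We write $\mM$ for the compact space of Borel probability measures on $S^1$, $\dist_{\mM}$ for the Wasserstein distance, and $f\nu$ for the push-forward of $\nu$ by~$f$. Thus $(f^{-1}\nu)(A)=\nu(fA)$.

Throughout, $f_1,f_2,\dots$ are independent random elements of $\Homeo(S^1)$, with laws $\mu_1,\mu_2,\dots$; they may reverse the orientation. We set
\[
F_{m,n}=f_n\circ\dots\circ f_{m+1},\qquad F_n=F_{0,n},\qquad \mF_n=\sigma(f_1,\dots,f_n).
\]

\begin{defi}
The \emph{Kuiper distance} between $\nu,\nu'\in\mM$ is
\[
\|\nu-\nu'\|=\sup_{I\text{ an arc}}|\nu(I)-\nu'(I)|.
\]
\end{defi}

Let $\mB$ be the convex set of Lipschitz functions $\psi:S^1\to[0,1]$ with $\int|\psi'|\le 2$, and let $\mB_1\subset\mB$ consist of the $1$-Lipschitz ones. Then
\begin{equation}\label{eq:dual}
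\|\nu-\nu'\|=\sup_{\psi\in\mB}\int\psi\,d(\nu-\nu'),\qquad
\dist_{\mM}(\nu,\nu')=\sup_{\psi\in\mB_1}\int\psi\,d(\nu-\nu').
\end{equation}
The second formula is the Kantorovich--Rubinstein duality. For the first, note that the indicator of an arc is a pointwise limit of functions in $\mB$. Conversely, $\int\psi\,d(\nu-\nu')=\int_0^1(\nu-\nu')(\{\psi>t\})\,dt$, and the number of components of $\{\psi>t\}$, integrated over $t\in(\min\psi,\max\psi)$, equals $\frac12\int|\psi'|$.

In particular, the Kuiper distance is convex, lower semicontinuous, and not smaller than $\dist_{\mM}$. It is also invariant under all homeomorphisms.

\begin{defi}
For a random homeomorphism $f$, put
\[
\kappa(f)=\inf_{\nu,\nu'\in\mM}\E\,\|f\nu-\nu'\|=\inf_{\nu,\nu'\in\mM}\E\,\|\nu-f^{-1}\nu'\|.
\]
\end{defi}

Composing $f$ on either side with a non-random homeomorphism does not change $\kappa(f)$. By conditioning, $\kappa(g\circ f)\ge\max(\kappa(f),\kappa(g))$ for independent $f$ and $g$. Hence $\kappa(F_{m,n})$ is non-decreasing in $n$ and non-increasing in $m$, and we can define
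\[
\kappa_\infty=\lim_{m\to\infty}\lim_{n\to\infty}\kappa(F_{m,n}).
\]

Following~\cite{GK1,GK2}, we say that a law $\mu$ on $\Homeo(S^1)$ satisfies the \emph{measures condition} if there are no $\nu,\nu'\in\mM$ with $f\nu=\nu'$ for $\mu$-a.e.~$f$. Some of our results use the following hypothesis, familiar from those papers.

\medskip
\noindent{\bf Assumption (K):} {\it All the $\mu_n$ belong to a compact set $\bK$ of probability measures on $\Homeo(S^1)$. For some $\ell\ge1$, every element of the set $\bK^{*\ell}$ of convolutions of $\ell$ measures from $\bK$ satisfies the measures condition.}
\medskip

\begin{lemma}\label{l.K}
Under Assumption {\rm(K)} the following hold.
\begin{enumerate}[\rm(a)]
\item There is $\delta>0$ such that $\E\dist_{\mM}(\nu,F_{k,k+\ell}^{-1}\nu')>\delta$ for all $k,\nu,\nu'$, and $\kappa(F_{k,k+\ell})>\delta$ for all $k$.
\item For any $N,\eps,\gamma>0$ there is $r>0$ such that, for every $k$ and every arc $I$ with $|I|\le r$, we have $\Prob(|F_{k,k+j}I|\le\eps\text{ for all }j\le N)\ge1-\gamma$.
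\end{enumerate}
\end{lemma}

\begin{proof}
The function $(\mu,\nu,\nu')\mapsto\int\dist_{\mM}(\nu,f^{-1}\nu')\,d\mu(f)$ is continuous and positive on the compact set $\bK^{*\ell}\times\mM\times\mM$. Any positive $\delta$ smaller than its minimum satisfies (a). Part (b) holds because $\bK$ is tight and compact subsets of $\Homeo(S^1)$ are equicontinuous.
\end{proof}

\section{Statement of the main results}

We begin with the finite-time estimate.

\begin{theorem}\label{t.finite}
For $k=1,\dots,n$ let $\delta_k$ be either zero or a number in $(0,\kappa(f_k))$, and suppose that $\Delta:=\sum_k\delta_k^2>0$. Then there is a random open set $U\subset S^1$, consisting of at most $8\sum_k\delta_k/\Delta$ arcs, such that for all $x,y\in S^1$
\[
\Prob(x\in U)\le e^{-\Delta/8},\qquad \Prob(y\notin F_nU)\le e^{-\Delta/8}.
\]
\end{theorem}

These bounds can be integrated against any measures. In particular, $\E|U|$ and $\E|F_n(S^1\setminus U)|$ are at most $e^{-\Delta/8}$. The next theorem describes infinite sequences.

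\begin{theorem}\label{t.alt}
For any sequence of independent random circle homeomorphisms, exactly one of the following holds.
\begin{enumerate}[\rm(I)]
\item For every $\eta>0$ there are $m$ and non-random $\nu_m,\nu_{m+1},\ldots\in\mM$ such that $\E\|F_{m,n}\nu_m-\nu_n\|\le\eta$ for all $n\ge m$.
\item There are an integer $D$ and random $D$-point sets $R_0,R_1,\dots$, with $R_m$ determined by $(f_k)_{k>m}$ and $R_{m+1}=f_{m+1}R_m$, such that for every $m$:
\begin{enumerate}[\rm(a)]
\item $\Prob(x\in R_m)=0$ for every $x\in S^1$;
\item for every closed arc $I$ and every non-random sequence $\beta_n\in\mM$,
\[
\beta_n(F_{m,n}I)\,\Ind_{\{I\cap R_m=\emptyset\}}\to0\quad\text{in probability as }n\to\infty .
\]
\end{enumerate}
\end{enumerate}
Case {\rm(II)} occurs if and only if $\kappa_\infty>0$. There is then a smallest family $(R_m)$ as in {\rm(II)}, and for this family $1/\kappa_\infty\le D\le2/\kappa_\infty$.
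\end{theorem}

From now on $R=R_0$ and $D$ refer to this smallest family. We call the points of $R$ the \emph{repellers}.

A homeomorphism cannot contract all short arcs. A random one can do so on average, provided that lengths are measured in suitable time-dependent coordinates.

\begin{theorem}\label{t.coord}
Suppose that $\kappa(f_n)>\delta>0$ for all $n$. Then there are non-random circle homeomorphisms $h_0,h_1,\dots$, with $60\delta^{-2}$-Lipschitz inverses, such that the maps $g_n=h_n\circ f_n\circ h_{n-1}^{-1}$ satisfy
\[
\E\,|g_nI|^{1/2}\le\Bigl(1-\frac{\delta^2}{24}\Bigr)|I|^{1/2}\qquad\text{for every arc $I$ with } |I|\le\frac{\delta^3}{1800}.
\]
If all the $\mu_n$ coincide, then all the $h_n$ can be taken equal.
\end{theorem}

Write $H(\cdot\,|\,\cdot)$ for the relative entropy. Under Assumption (K), put
\[
\bh=\inf_{\mu\in\bK^{*\ell}}\ \inf_{\nu,\nu'\in\mM}\int H(f\nu\,|\,\nu')\,d\mu(f).
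\]
This is the lower bound for the Furstenberg entropy that appears in~\cite{GK2}. It is positive by Pinsker's inequality and the proof of Lemma~\ref{l.K}. Here is the non-stationary version of Theorem~\ref{t.malicet}.

\begin{theorem}\label{t.rate}
Suppose that $\kappa(F_{k,k+\ell})>\delta>0$ for some $\ell$ and all $k$. Then there are $D\le2/\delta$ repellers, and almost surely every closed arc $I$ disjoint from $R$ satisfies
\begin{equation}\label{eq:rate}
\limsup_{n\to\infty}\frac1n\log|F_nI|\le-\frac{\delta^2}{12\,\ell}.
\end{equation}
This applies in particular under Assumption {\rm(K)}. In that case the right-hand side of~\eqref{eq:rate} can be replaced by $-\bh/\ell$, and almost surely $\liminf_n|F_nI|>0$ for every open arc $I$ that meets $R$.
\end{theorem}

Finally, we turn to the statistics of orbits. The Standing Assumption of~\cite{GK1} asks that
\[
\sup_{k,\nu,\nu'}\dist_{\mM}(\mu_{k+n}*\dots*\mu_{k+1}*\nu,\ \mu_{k+n}*\dots*\mu_{k+1}*\nu')\to0\quad\text{as }n\to\infty,
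\]
where $\mu*\nu=\int f\nu\,d\mu(f)$. Define the \emph{hull} of $(\mu_n)$ to be the closure in $\bK^{\N}$ of the set of its shifts $(\mu_{k+n})_{n\ge1}$, $k\ge0$.

Given a sequence of laws, call a pair of points $x,y$ \emph{distal} if for some $r>0$ almost surely $d(F_nx,F_ny)\ge r$ for all $n\ge0$. Call it \emph{separated} if the same holds with $F_ny$ replaced by $F'_ny$, where $(F_n')$ is an independent copy of $(F_n)$. Both notions depend only on the supports of the laws, and a separated pair is distal.

\begin{theorem}\label{t.erg}
Let Assumption {\rm(K)} hold.
\begin{enumerate}[\rm(1)]
\item The Standing Assumption holds if and only if no sequence in the hull has a separated pair. In this case there are $C,c>0$ such that for all $k,n,\nu,\nu'$
\begin{equation}\label{eq:mix}
\|\mu_{k+n}*\dots*\mu_{k+1}*\nu-\mu_{k+n}*\dots*\mu_{k+1}*\nu'\|\le Ce^{-cn}.
\end{equation}
\item The quantity $\sup_{k,x,y}\E\,d(F_{k,k+n}x,F_{k,k+n}y)$ tends to zero if and only if no sequence in the hull has a distal pair. In this case it tends to zero exponentially fast.
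\item Suppose that no sequence in the hull has a separated pair. Fix $x\in S^1$ and $\nu_0\in\mM$, set $\nu_k=\mu_k*\nu_{k-1}$, and let
\[
S_n=\sum_{k=1}^n\Bigl(\varphi(F_kx)-\int\varphi\,d\nu_k\Bigr).
\]
If $\varphi$ is continuous, then $S_n/n\to0$ almost surely. If $\varphi$ has bounded variation, then $\Prob(|S_n|>t)\le Ce^{-ct^2/n}$ for some $C,c>0$ and all $n,t>0$. Moreover, in the latter case either $\Var S_n$ is bounded, or it tends to infinity and $S_n/\sqrt{\Var S_n}$ converges in law to the standard normal distribution.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{t.rate} contains Theorem~\ref{t.malicet}. Indeed, if $\mu$ has no invariant measure, then some convolution power of $\mu$ satisfies the measures condition~\cite[Proposition~2.11]{GKM}. To see this, note that if $F_\ell\nu$ is non-random, then by independence so are all the $F_k\nu$, $k\le\ell$. If this happens for every $\ell$, their Ces\`aro averages accumulate on an invariant measure.
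\end{remark}

\begin{remark}
For identically distributed maps, Gelfert and Stenflo~\cite{GSt} used the stationary measure of the inverse maps to make a minimal system \emph{non-expanding} on average. Strict contraction on average was obtained for diffeomorphisms in~\cite{GSa,BM}, using Lyapunov exponents. Theorem~\ref{t.coord} gives strict contraction without any derivatives.
\end{remark}

\section{Examples of applicability}

\subsection{Noisy oscillators with arbitrary forcing}

Let $\mathcal G\subset\Homeo(S^1)$ be a compact set containing no isometries, and let $g_1,g_2,\dots$ be \emph{any} sequence in $\mathcal G$. Let $\omega_n\in S^1$ be independent, with a common law whose support we denote by $\Omega$. Put $f_n=\Rot_{\omega_n}\circ g_n$, where $\Rot_\omega(x)=x+\omega$.

\begin{prop}
If $\Omega-\Omega$ generates a dense subgroup of $S^1$, then Assumption {\rm(K)} holds. If $\Omega=S^1$, then no sequence in the hull has a separated pair. If in addition there are no $g\in\mathcal G$ and $t\in(0,\frac12]$ such that $g$ preserves the length of every arc of length $t$, then no sequence in the hull has a distal pair.
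\end{prop}

Thus arbitrarily weak noise, taking just two values with irrational difference, produces exponential contraction for every forcing sequence.

\begin{proof}
Let $\bK$ consist of the laws of $\Rot_{\omega_1}\circ g$, $g\in\mathcal G$, and take $\ell=2$. Suppose that $f_2f_1\nu=\nu'$ almost surely. The two sides of the equality $g_2\Rot_{\omega_1}g_1\nu=\Rot_{-\omega_2}\nu'$ are independent, so both are non-random. Hence $g_1\nu$ and $\nu'$ are invariant under $\Omega-\Omega$, and both equal $\Leb$. Then $g_2$ preserves $\Leb$, which is excluded.

If $\Omega=S^1$, the law of $F_nx$ has full support for $n\ge1$, so there are no separated pairs. For the last claim, note that the average over $x$ of $|g[x,x+t]|$ equals $t$. By compactness, for each $r>0$ there is $\gamma>0$ such that $\min_x|g[x,x+t]|\le t-\gamma$ for all $g\in\mathcal G$ and $t\in[r,\frac12]$. For $n\ge1$ the support of the law of $(F_nx,F_ny)$ is invariant under simultaneous rotations. So the essential infimum of $d(F_nx,F_ny)$ drops by at least $\gamma$ at each step as long as it is at least $r$.
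\end{proof}

\subsection{Projective maps}

Let $\bK$ be a compact set of laws on $SL(2,\R)$ whose projective actions satisfy the measures condition. By~\cite[Proposition~4.3]{GK1}, the distance between any two orbits tends to zero in probability, uniformly over all sequences in $\bK^\N$. Theorem~\ref{t.erg} makes this convergence exponential and adds a Central Limit Theorem for observables of bounded variation. No moments of the matrices are needed.

\subsection{Sharpness of the bounds}\label{s.sharp}

Let $0<a<1$ and $q\in\N$, and put
\[
g(x)=x+\frac{a}{2\pi q}\sin(2\pi qx),\qquad f=\Rot_{\omega'}\circ g\circ\Rot_{\omega},
\]
with $\omega,\omega'$ independent and uniform. Take all the $f_n$ distributed as $f$. Averaging over $\omega,\omega'$ and using convexity, we see that the infima defining $\kappa(f)$ and $\bh$ (with $\ell=1$) are attained at $\nu=\nu'=\Leb$. Hence
\[
\kappa(f)=\frac{a}{\pi q},\qquad \bh=-\int\log g'(x)\,dx=\log\frac{2}{1+\sqrt{1-a^2}}.
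\]
By the Law of Large Numbers, $\frac1n\log F_n'(x)\to-\bh$. The distortion on exponentially contracted arcs is bounded, so their rate of contraction is exactly~$\bh$. Thus the entropy bound in Theorem~\ref{t.rate} is attained.

For $q=1$ and $a\to0$ we have $\bh\sim\frac{\pi^2}{4}\kappa(f)^2$, so the order $\delta^2$ of the rate is optimal. For $a=\frac12$, all the maps commute with $\Rot_{1/q}$, so $D\ge q=1/(2\pi\kappa(f))$. Hence the order $1/\delta$ of the number of repellers is optimal as well.

\section{Proofs of the main results}

\subsection{The duality lemma and the proof of Theorem~\ref{t.finite}}

The following lemma is in the spirit of the dual characterizations of non-amenability, such as the one by Block and Weinberger~\cite{BW}.

\begin{lemma}\label{l.dual}
Let $\mathcal C$ be one of the sets $\mB$, $\mB_1$. Let $f$ be a random homeomorphism such that
\[
\E\sup_{\psi\in\mathcal C}\int\psi\,d(\nu-f^{-1}\nu')>\delta\qquad\text{for all }\nu,\nu'\in\mM .
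\]
Then there is a Borel map $f\mapsto\psi_f\in\mathcal C$ with finitely many values such that, with $\bar\psi=\E\psi_f$, the function $\xi(f,x)=\psi_f(x)-\bar\psi(x)$ satisfies
\begin{equation}\label{eq:xi}
\E\,\xi(f,x)=0\quad\text{for all }x,\qquad\quad \E\,\xi(f,f^{-1}y)\le-\delta\quad\text{for all }y.
\end{equation}
\end{lemma}

\begin{proof}
The first property holds for any choice of $\psi_f$. To each choice associate the continuous function $G(y)=-\E\,\xi(f,f^{-1}y)$. Since $G$ depends linearly on the choice, these functions form a convex set $\mathcal E\subset C(S^1)$.

Let $\nu'\in\mM$ and put $\nu=\E f^{-1}\nu'$. Then
\[
\int G\,d\nu'=\int\bar\psi\,d\nu-\E\int\psi_f\,d(f^{-1}\nu')=\E\int\psi_f\,d(\nu-f^{-1}\nu').
\]
Fix a sequence that is uniformly dense in $\mathcal C$, and let $\psi_f$ maximize the last integral among its first $N$ terms. For large $N$ the expectation exceeds $\delta$, by monotone convergence. So for every $\nu'\in\mM$ there is $G\in\mathcal E$ with $\int G\,d\nu'>\delta$.

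Suppose that $\mathcal E$ misses the open convex set $\mathcal O=\{G\in C(S^1):\min G>\delta\}$. By the Hahn--Banach Theorem, there is a non-zero signed measure $\nu'$ with $\sup_{\mathcal E}\int G\,d\nu'\le\inf_{\mathcal O}\int G\,d\nu'$. The infimum is finite, so $\nu'$ is positive, and we may normalize it to lie in $\mM$. The infimum then equals $\delta$, contradicting the previous paragraph.
\end{proof}

We use the Azuma--Hoeffding inequality in the following form. Suppose that, conditionally on the past, each $X_k$ has non-positive mean and takes values in an interval of length $c_k$. Then $\Prob(\sum X_k\ge t)\le\exp(-2t^2/\sum c_k^2)$ for $t>0$.

\begin{proof}[Proof of Theorem~\ref{t.finite}]
If $\delta_k>0$, let $\xi_k$ be given by Lemma~\ref{l.dual} for $f_k$, $\delta_k$ and $\mathcal C=\mB$. Otherwise let $\xi_k=0$. Consider the random continuous function
\[
\Xi(x)=\sum_{k=1}^n\delta_k\,\xi_k(f_k,F_{k-1}x).
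\]
Fix $x$. Conditionally on $\mF_{k-1}$, the $k$-th term has mean zero and lies in an interval of length $\delta_k$. Therefore
\begin{equation}\label{eq:forward}
\Prob\bigl(\Xi(x)\le-\Delta/4\bigr)\le e^{-\Delta/8}.
\end{equation}
Now fix $y$ and put $y_k=F_{k,n}^{-1}y$. The $k$-th term of $\Xi(F_n^{-1}y)$ is $\delta_k\xi_k(f_k,f_k^{-1}y_k)$, and $y_k$ depends only on $f_{k+1},\dots,f_n$. Conditionally on these maps, the term has mean at most $-\delta_k^2$ and lies in $[-\delta_k,\delta_k]$. Revealing the maps in the reverse order, we get
\begin{equation}\label{eq:backward}
\Prob\bigl(\Xi(F_n^{-1}y)\ge-\Delta/2\bigr)\le e^{-\Delta/8}.
\end{equation}

Let $U$ be the union of those components of $\{\Xi<-\Delta/4\}$ that meet the set $\{\Xi\le-\Delta/2\}$. The two probability bounds follow from~\eqref{eq:forward} and~\eqref{eq:backward}.

It remains to count the components. Each $\xi_k(f_k,\cdot)$ has total variation at most $4$, and composition with a homeomorphism preserves the total variation. So the variation of $\Xi$ is at most $4\sum\delta_k$. If $U\ne S^1$, then $\Xi=-\Delta/4$ at the endpoints of each component of $U$, and the variation of $\Xi$ over that component is at least $\Delta/2$. Hence there are at most $8\sum\delta_k/\Delta$ components. This bound is at least $8$, so it also covers the case $U=S^1$.
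\end{proof}

With $\mB_1$ in place of $\mB$, the same argument controls the arcs that stay short.

\begin{lemma}\label{l.short}
Under Assumption {\rm(K)} there are $\eps,C,c>0$ such that for all $k\le n$, every arc $I$ and every point $z$,
\[
\Prob\bigl(z\in F_{k,n}I,\ \text{ and }\ |F_{k,j}I|\le\eps\text{ for all }k\le j<n\bigr)\le Ce^{-c(n-k)}.
\]
\end{lemma}

\begin{proof}
We may take $k=0$. Conditioning on fewer than $\ell$ last maps only changes the point $z$, so we may assume that $n=N\ell$ with $N\ge1$. Take $\delta$ from Lemma~\ref{l.K}(a), and apply Lemma~\ref{l.dual} with $\mathcal C=\mB_1$ to each of the $N$ blocks of length $\ell$. Define $\Xi$ as above, with all weights equal to $\delta$, so that $\Delta=N\delta^2$. The bounds~\eqref{eq:forward} and~\eqref{eq:backward} still hold, and the functions $\xi_j$ are now $2$-Lipschitz in $x$.

Put $\eps=\delta/10$ and fix $x\in I$. On the event in the statement, $F_n^{-1}z\in I$, and so
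\[
|\Xi(x)-\Xi(F_n^{-1}z)|\le2\eps\delta N<\Delta/4.
\]
Hence one of the events in~\eqref{eq:forward} and~\eqref{eq:backward} occurs, which has probability at most $2e^{-N\delta^2/8}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.alt}}

Call a sequence $(\nu_n)_{n\ge0}$ in $\mM$ \emph{harmonic} if $\nu_{n-1}=\E f_n^{-1}\nu_n$ for all $n$. Finite sequences of this kind are used in~\cite{GK1}, and the martingale below is the classical one of Furstenberg (compare~\cite{KN,DKN}). For any $\beta_n\in\mM$, the finite sequences
\begin{equation}\label{eq:finite-harm}
\nu_k^n=\E F_{k,n}^{-1}\beta_n,\qquad k\le n,
\end{equation}
converge termwise, along a subsequence of $n$, to a harmonic sequence.

Call a sequence of random probability measures $(M_m)_{m\ge0}$ \emph{equivariant} if $M_m$ is determined by $(f_k)_{k>m}$ and $M_{m+1}=f_{m+1}M_m$. If $(\nu_n)$ is harmonic, then $F_{m,n}^{-1}\nu_n$ is a martingale in $n$. Its almost sure weak limits $M_m$ form an equivariant sequence with $\E M_m=\nu_m$. Conversely, if $(M_m)$ is equivariant, then $\nu_m=\E M_m$ is harmonic, and
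\begin{equation}\label{eq:levy}
F_{m,n}^{-1}\nu_n=\E(M_m\mid\mF_n)\to M_m\quad\text{almost surely.}
\end{equation}
The list of masses of the atoms of $M_m$ does not depend on $m$. By Kolmogorov's zero-one law, this list is non-random.

\begin{lemma}\label{l.atom}
If $(M_m)$ is equivariant and all atoms of $M_0$ have mass at most $w$, then $\kappa_\infty\le2w$.
\end{lemma}

\begin{proof}
Let $\nu_n=\E M_n$ and $\alpha_n=F_n^{-1}\nu_n$. Fix a realization for which $\alpha_n\to M_0$, and let $\gamma>0$. Cut the circle, at finitely many points that are not atoms of $M_0$, into cells of $M_0$-measure at most $w+\gamma$. The $\alpha_n$-measure of each cell converges to its $M_0$-measure. Any arc consists of whole cells and of parts of at most two cells. Hence $\limsup_{m,n\to\infty}\|\alpha_m-\alpha_n\|\le2(w+\gamma)$.

On the other hand, $\kappa(F_{m,n})\le\E\|F_{m,n}\nu_m-\nu_n\|=\E\|\alpha_m-\alpha_n\|$. The claim follows from Fatou's lemma.
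\end{proof}

\emph{Step 1: construction of the repellers.} Assume that $\kappa_\infty>0$, and let $(M_m)$ be equivariant. If the non-atomic part of $M_m$ were non-zero, its normalization would be equivariant, contradicting Lemma~\ref{l.atom} with $w=0$. So $M_m$ is purely atomic. For small $t>0$, the uniform measures on the atoms of mass at least $t$ form an equivariant sequence. By Lemma~\ref{l.atom}, there are at most $2/\kappa_\infty$ such atoms. Hence $M_m$ is supported on at most $2/\kappa_\infty$ points.

Choose an equivariant sequence with the largest possible number $D$ of atoms, and let $R_m$ be its supports. Every other equivariant sequence is almost surely supported in $R_m$, since otherwise the average of the two would have more atoms. Let $M_m^*$ be the uniform measure on $R_m$, and put $\nu_m^*=\E M_m^*$.

\emph{Step 2: property {\rm(a)}.} For $n>m$ we have
\[
\frac1D\,\Prob(x\in R_m)=\nu_m^*(\{x\})=\int\Prob(F_{m,n}x=y)\,d\nu^*_n(y).
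\]
For any $N$ we can choose $n$ so that $F_{m,n}$ is a composition of $N$ consecutive blocks, each with $\kappa>\kappa_\infty/2$. Apply Theorem~\ref{t.finite} to these blocks. If $F_{m,n}x=y$, then $x\in U$ or $y\notin F_{m,n}U$. So the integrand is at most $2e^{-N\kappa_\infty^2/32}$, and (a) follows.

\emph{Step 3: property {\rm(b)}.} To simplify the notation take $m=0$. Let $A=\{I\cap R_0=\emptyset\}$ and $a_k=\Prob(A\mid\mF_k)$. Any subsequence of $n$ has a further subsequence along which the measures~\eqref{eq:finite-harm} converge to a harmonic sequence $(\nu_k)$. Let $(M_k)$ be the corresponding equivariant sequence. For $n\ge k$,
\[
\E\bigl[\beta_n(F_nI)\Ind_A\bigr]\le\E|\Ind_A-a_k|+\E\bigl[\nu_k^n(F_kI)\,a_k\bigr].
\]
As $F_kI$ is closed, the upper limit of the last term along our subsequence is at most $\E[\nu_k(F_kI)\,a_k]$. Now let $k\to\infty$. We have $a_k\to\Ind_A$ and $\nu_k(F_kI)=\E(M_0(I)\mid\mF_k)\to M_0(I)$ almost surely. The resulting bound is $\E[M_0(I)\Ind_A]$, which vanishes because $M_0$ is supported in $R_0$. This proves (b).

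If another family $(R'_m)$ satisfies (b), take $\beta_n=\nu_n^*$. We find that almost surely $M_m^*(I)=0$ for every closed arc $I$ with rational endpoints that misses $R_m'$. Hence $R_m\subset R_m'$, and our family is the smallest one.

\emph{Step 4: {\rm(II)} implies $\kappa_\infty\ge1/D$.} Fix $m$ and $\gamma>0$. The functions $x\mapsto\Prob(d(x,R_m)\le1/N)$ are upper semicontinuous, and by (a) they decrease to zero as $N\to\infty$. By Dini's theorem we can fix $N>2D$ for which this function is everywhere at most $\gamma$.

Divide the circle into $N$ equal closed arcs, and let $Y$ be the union of those that miss $R_m$. Then $Y$ has at most $D$ components, and $\E\,\alpha(Y)\ge1-\gamma$ for every $\alpha\in\mM$. Take any sequences $\alpha_n,\beta_n\in\mM$. Testing the Kuiper distance on the image of the component of $Y$ with the largest $\alpha_n$-measure, we get
\[
\E\|F_{m,n}\alpha_n-\beta_n\|\ge\frac{1-\gamma}{D}-\E\,\beta_n(F_{m,n}Y).
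\]
The last term tends to zero by (b). Hence $\lim_n\kappa(F_{m,n})\ge1/D$ for every $m$.

\emph{Step 5: {\rm(I)} is equivalent to $\kappa_\infty=0$.} Clearly (I) implies $\kappa_\infty=0$. Conversely, if $\kappa_\infty=0$, choose $m$ with $\kappa(F_{m,n})<\eta/2$ for all $n$. Then choose $\alpha_n,\beta_n\in\mM$ with $\E\|F_{m,n}^{-1}\beta_n-\alpha_n\|<\eta/2$. For $m\le k\le n$, in the notation~\eqref{eq:finite-harm}, we have $F_{m,k}^{-1}\nu_k^n=\E(F_{m,n}^{-1}\beta_n\mid\mF_k)$. By convexity, $\E\|F_{m,k}^{-1}\nu_k^n-\alpha_n\|<\eta/2$. Using this for $k$ and for $m$, we get $\E\|F_{m,k}^{-1}\nu_k^n-\nu_m^n\|<\eta$. Passing to a subsequential limit in $n$ and using lower semicontinuity gives (I). This completes the proof of Theorem~\ref{t.alt}. \qed

\subsection{Proof of Theorem~\ref{t.coord}}

Note that $\delta<1$. For each $n$, apply Lemma~\ref{l.dual} to $f_n$ with $\mathcal C=\mB$, making the same choice whenever the laws coincide. Denote the resulting functions by $\psi_{n,f}$ and $\xi_n$. Let $V_n$ be the measure with density $\E|\psi'_{n,f_n}|$; its mass is at most $2$. Let $\theta_n\in\mM$ be the normalization of $\Leb+V_n$.

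Put $\tau=\delta/4$. For $\lambda\in\mM$ define a positive measure $T_n\lambda$ by
\[
T_n\lambda(A)=\E\int_A\bigl(1+\tau\xi_n(f_n,x)\bigr)\,d(f_n^{-1}\lambda)(x).
\]
By~\eqref{eq:xi}, its mass is $\int\bigl(1+\tau\E\,\xi_n(f_n,f_n^{-1}y)\bigr)\,d\lambda(y)\le1-\delta^2/4$. Set
\[
Q_n\lambda=\Bigl(1+\frac{\delta^2}{5}\Bigr)T_n\lambda+b_n(\lambda)\,\theta_n,
\]
where $b_n(\lambda)$ is chosen so that $Q_n\lambda\in\mM$. Then
\[
b_n(\lambda)\ge1-(1+\delta^2/5)(1-\delta^2/4)\ge\delta^2/20.
\]
Thus $Q_n$ is a Markov operator with $Q_n\lambda\ge\frac{\delta^2}{20}\theta_n$ for all $\lambda\in\mM$, and so it contracts total variation distances by the factor $1-\delta^2/20$. It also sends non-atomic measures to non-atomic ones. Hence the limits
\[
\lambda_k=\lim_{n\to\infty}Q_{k+1}\cdots Q_n\Leb
\]
exist in total variation, are non-atomic, and satisfy $\lambda_{n-1}=Q_n\lambda_n$. In particular,
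\begin{equation}\label{eq:dom}
\lambda_{n-1}\ge\Bigl(1+\frac{\delta^2}{5}\Bigr)T_n\lambda_n,\qquad\lambda_{n-1}\ge\frac{\delta^2}{60}\,(\Leb+V_n).
\end{equation}
If all the laws coincide, then so do all the $\lambda_k$.

Let $J$ be an arc with $\lambda_{n-1}(J)\le\eps_0:=\delta^3/1800$. By~\eqref{eq:dom}, $V_n(J)\le\delta/30$. Put $\zeta=\inf_{x\in J}\xi_n(f_n,x)\in[-1,1]$. The oscillation of $\xi_n(f_n,\cdot)$ on $J$ has expectation at most $2V_n(J)$, and $\xi_n(f_n,x)$ has mean zero at each point. So $\E\zeta\ge-2V_n(J)$. From $(1+s)^{-1}=1-s+s^2/(1+s)$ we obtain
\[
\E\,\frac1{1+\tau\zeta}\le1+2\tau V_n(J)+\frac43\tau^2\le1+\frac{\delta^2}{60}+\frac{\delta^2}{12}=1+\frac{\delta^2}{10}.
\]
Also, $\E[(1+\tau\zeta)\lambda_n(f_nJ)]\le T_n\lambda_n(J)$. The Cauchy--Schwarz inequality and~\eqref{eq:dom} now give
\[
\bigl(\E\,\lambda_n(f_nJ)^{1/2}\bigr)^2\le\Bigl(1+\frac{\delta^2}{10}\Bigr)T_n\lambda_n(J)\le\frac{1+\delta^2/10}{1+\delta^2/5}\,\lambda_{n-1}(J)\le\Bigl(1-\frac{\delta^2}{12}\Bigr)\lambda_{n-1}(J).
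\]
Therefore
\begin{equation}\label{eq:margulis}
\E\,\lambda_n(f_nJ)^{1/2}\le\rho\,\lambda_{n-1}(J)^{1/2},\qquad\rho:=1-\delta^2/24.
\end{equation}
It remains to put $h_n(x)=\lambda_n([0,x])$. Since $\lambda_n$ is non-atomic and $\lambda_n\ge\frac{\delta^2}{60}\Leb$, this is a homeomorphism with a $60\delta^{-2}$-Lipschitz inverse. As $|h_nJ|=\lambda_n(J)$, inequality~\eqref{eq:margulis} is the required one. \qed

\subsection{Proof of Theorem~\ref{t.rate}}

We have $\kappa_\infty\ge\delta$, so $D\le2/\delta$ by Theorem~\ref{t.alt}. Every closed arc disjoint from $R$ lies in a closed arc with rational endpoints that is disjoint from $R$. So it suffices to prove the two bounds on the rate for a fixed closed arc $I$, almost surely on the event $A=\{I\cap R=\emptyset\}$.

We write the argument for $\ell=1$. In general one runs it $\ell$ times, for the blocks of length $\ell$ starting at each of the times $0,\dots,\ell-1$. The only property of $R$ that we use is (b), and it passes to subsequences.

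\emph{The bound~\eqref{eq:rate}.} Let $\lambda_n,\rho,\eps_0$ be as in the previous proof. For an arc $J$ and a time $k$, consider the process $\rho^{-j}\lambda_{k+j}(F_{k,k+j}J)^{1/2}$, $j\ge0$, stopped when it first exceeds $\eps_0^{1/2}$. By~\eqref{eq:margulis} it is a non-negative supermartingale. By the maximal inequality, with probability at least $1-(\lambda_k(J)/\eps_0)^{1/2}$ we have
\[
\lambda_{k+j}(F_{k,k+j}J)\le\eps_0\rho^{2j}\le\eps_0e^{-\delta^2j/12}\quad\text{for all }j\ge0.
\]
Apply this to $J=F_kI$, conditionally on $\mF_k$, and recall that $\Leb\le60\delta^{-2}\lambda_n$. For every $\gamma>0$ we get
\[
\Prob\bigl(A\text{ holds and \eqref{eq:rate} fails}\bigr)\le\gamma+\Prob\bigl(A\cap\{\lambda_k(F_kI)>\gamma^2\eps_0\}\bigr).
\]
The last term tends to zero as $k\to\infty$, by (b) with $\beta_n=\lambda_n$. This proves~\eqref{eq:rate}.

\emph{The entropy bound.} Assume (K). Let $\mU$ be the convex cone of continuous functions $u:\Homeo(S^1)\times S^1\to(0,\infty)$ such that $\log u(f,x)$ is bounded, and is Lipschitz in $x$ uniformly in $f$. We need a multiplicative version of Lemma~\ref{l.dual}, whose proof is given at the end of this subsection.

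\begin{lemma}\label{l.entropy}
For every $h'<\bh$ there is a finite set $\mU_0\subset\mU$ such that for each $\mu\in\bK^{*\ell}$ some $u\in\mU_0$ satisfies
\begin{equation}\label{eq:u}
\min_x\int\log u(f,x)\,d\mu(f)-\log\max_y\int u(f,f^{-1}y)\,d\mu(f)>h'.
\end{equation}
\end{lemma}

Multiplying these functions by suitable constants, we obtain $u_k\in\mU$ such that the functions $\log u_k$ are bounded and Lipschitz in $x$, uniformly in $k$, and
\[
\E\log u_k(f_k,x)>h'\quad\text{for all }x,\qquad\E\,u_k(f_k,f_k^{-1}y)\le1\quad\text{for all }y.
\]
Put $w_n(x)=\prod_{k=1}^nu_k(f_k,F_{k-1}x)$. Integrating successively over $f_1,\dots,f_n$ shows that $\E\,w_n(F_n^{-1}y)\le1$ for every $y$. By Markov's inequality and the Borel--Cantelli Lemma, almost surely for all large $n$
\[
|F_nI|\cdot\inf_Iw_n\le\int_{S^1}w_n(F_n^{-1}y)\,dy\le n^2.
\]
Fix $x\in I$. The Law of Large Numbers for bounded martingale differences gives $\log w_n(x)\ge h'n-o(n)$ almost surely. On $A$ we already know that $\sum_k|F_kI|<\infty$, so the oscillation of $\log w_n$ on $I$ stays bounded. Hence $|F_nI|\le e^{-h'n+o(n)}$ on $A$. It remains to let $h'$ increase to $\bh$.

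\emph{Arcs that meet $R$.} Assume (K), with any $\ell$. For any arc $J$,
\[
\nu_n^*(J)=\int\Prob(z\in F_{n,n+j}J)\,d\nu^*_{n+j}(z).
\]
Choose $j$ so that the bound in Lemma~\ref{l.short} is less than $1/(4D)$, and then apply Lemma~\ref{l.K}(b) with $N=j$ and $\gamma=1/(4D)$. We get $r>0$ such that $\nu_n^*(J)<1/(2D)$ for all $n$ and all arcs with $|J|\le r$. By~\eqref{eq:levy}, almost surely $\liminf_n\nu_n^*(F_nI)\ge1/D$ for every open arc $I$ that meets $R$. Hence $\liminf_n|F_nI|\ge r$ for such arcs. This proves Theorem~\ref{t.rate}, up to Lemma~\ref{l.entropy}.

\begin{proof}[Proof of Lemma~\ref{l.entropy}]
Fix $\mu\in\bK^{*\ell}$, let $f$ have law $\mu$, and put
\[
L(u;\nu,\nu')=\int\E\log u(f,x)\,d\nu(x)-\int\E\,u(f,f^{-1}y)\,d\nu'(y)+1.
\]
We claim that $\sup_{u\in\mU}L(u;\nu,\nu')\ge\bh$ for all $\nu,\nu'\in\mM$. Let $v_1=1,v_2,\dots$ be positive Lipschitz functions, dense among the positive continuous functions on $S^1$. Set
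\[
l_i(f)=\int\log v_i\,d\nu-\int v_i\,d(f^{-1}\nu')+1.
\]
Each $l_i$ is bounded and continuous, and $l_1=0$. By the variational formula for the relative entropy, $\sup_il_i(f)=H(\nu\,|\,f^{-1}\nu')=H(f\nu\,|\,\nu')$.

For $i\le N$ let $p_i=e^{Bl_i}/\sum_{j\le N}e^{Bl_j}$, and let $u(f,x)=\sum_{i\le N}p_i(f)v_i(x)$. Then $u\in\mU$, and $L(u;\nu,\nu')\ge\E\sum_ip_il_i$ by concavity of the logarithm. Letting $B\to\infty$ and then $N\to\infty$ proves the claim.

The function $L$ is concave in $u$, and it is affine and continuous on the compact convex set $\mM\times\mM$. By Ky Fan's minimax theorem~\cite{F}, $\sup_u\min_{\nu,\nu'}L=\min_{\nu,\nu'}\sup_uL$. So some $u\in\mU$ satisfies
\[
\min_x\E\log u(f,x)-\max_y\E\,u(f,f^{-1}y)+1>h'.
\]
Since $\log s\le s-1$, this implies~\eqref{eq:u}. For fixed $u$, the left-hand side of~\eqref{eq:u} is continuous in $\mu$. By compactness of $\bK^{*\ell}$, finitely many functions suffice.
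\end{proof}

\subsection{Proof of Theorem~\ref{t.erg}}

Below, $C$ and $c$ denote positive constants that may change from line to line.

\emph{Necessity in {\rm(1)} and {\rm(2)}.} Both convergence properties are uniform in the starting time, so by continuity they pass to every sequence in the hull. A separated pair keeps the Wasserstein distance between the laws of the two orbits bounded below. A distal pair keeps $\E\,d(F_nx,F_ny)$ bounded below.

\emph{Sufficiency in {\rm(1)} and {\rm(2)}.} Take $\eps$ from Lemma~\ref{l.short}. For an arc $I$ at time $k$, let $T$ be the first $j\ge0$ with $|F_{k,k+j}I|>\eps$. Integrating the bound of Lemma~\ref{l.short} over $z$ gives
\begin{equation}\label{eq:exit}
\E\bigl[|F_{k,k+j}I|\,\Ind_{\{T\ge j\}}\bigr]\le Ce^{-cj},\qquad\text{and hence}\qquad\Prob(T=j)\le C\eps^{-1}e^{-cj}.
\end{equation}
Together with Lemma~\ref{l.K}(b), this provides $r\in(0,\eps]$ such that $\Prob(T=\infty)\ge\frac12$ whenever $|I|\le r$.

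Say that two points move \emph{freely} if they are driven by independent copies of the maps in case (1), and by the same maps in case (2). By hypothesis, for each sequence in the hull and each pair of points, there is $j\ge0$ such that after $j$ free steps their distance is less than $r$ with positive probability. This probability is lower semicontinuous in the sequence and in the pair. By compactness there are $N\ge1$ and $p>0$ such that, starting at any time and from any pair, the free motion brings the points to distance less than $r$ within $N$ steps with probability at least $p$.

We now couple the orbits $(x_n)$ and $(y_n)$ of two given points. All constants will be independent of the starting time, which we take to be $0$. The coupling proceeds in cycles.
\begin{itemize}
\item In the first phase of a cycle the points move freely, until their distance is less than $r$. If this has not happened after $N$ steps, the cycle ends.
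\item In the second phase they are driven by the same maps. This phase, and the cycle, end when the image of the short closed arc that joined the points at the beginning of the phase becomes longer than $\eps$.
\end{itemize}
Each orbit has the correct law, and in case (2) both are driven by the same maps throughout.

Given the past, a cycle lasts forever with probability at least $p/2$. By~\eqref{eq:exit}, its duration $\Lambda$ satisfies $\Prob(t\le\Lambda<\infty\mid\text{past})\le Ce^{-ct}$. So for a small $s>0$ we have $\E[e^{s\Lambda}\Ind_{\{\Lambda<\infty\}}\mid\text{past}]\le1-p/4$. Let $\sigma$ be the time at which the infinite second phase begins. Summing over the number of finite cycles gives $\E e^{s\sigma}\le4e^{sN}/p$. Hence $\Prob(\sigma>n/2)\le Ce^{-cn}$.

On the event $\{\sigma\le n/2\}$, there is $j\le n/2$ such that a second phase begins at time $j$, with some arc $I_j$, and is still running at time $n$. Whether a second phase begins at time $j$ is determined by the past, so we can apply Lemma~\ref{l.short} and~\eqref{eq:exit} conditionally on it. In case (2), by~\eqref{eq:exit},
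\[
\E\,d(x_n,y_n)\le\Prob(\sigma>n/2)+\sum_{j\le n/2}Ce^{-c(n-j)}.
\]
In case (1), let $J$ be any arc. If exactly one of $x_n,y_n$ lies in $J$, then the image of $I_j$ at time $n$ contains an endpoint of $J$. By Lemma~\ref{l.short},
\[
|\Prob(x_n\in J)-\Prob(y_n\in J)|\le\Prob(\sigma>n/2)+\sum_{j\le n/2}2Ce^{-c(n-j)}.
\]
Both right-hand sides are exponentially small. This proves (2). It also proves~\eqref{eq:mix} for Dirac measures, and hence for all measures by convexity. Finally, \eqref{eq:mix} implies the Standing Assumption, so (1) follows.

\emph{Proof of {\rm(3)}.} Put $x_k=F_kx$ and $P_{j,k}\phi(z)=\E\,\phi(F_{j,k}z)$. Write $\mathrm{TV}(\phi)$ for the total variation of a function $\phi$. The operators $P_{j,k}$ do not increase it. Up to an additive constant, $\phi$ is a signed mixture of indicators of arcs, of total weight at most $\mathrm{TV}(\phi)$. So~\eqref{eq:mix} gives, for some $q<1$,
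\begin{equation}\label{eq:osc}
\osc P_{j,k}\phi\le Cq^{k-j}\,\mathrm{TV}(\phi).
\end{equation}

Let $\varphi$ have bounded variation. We use the martingale decomposition of Gordin~\cite{Gor}. Put $\varphi_k=\varphi-\E\varphi(x_k)$. By~\eqref{eq:osc}, $S_n$ differs from $\sum_{k\le n}\varphi_k(x_k)$ by a bounded amount. Since $P_{j,k}\varphi_k(x_j)$ has mean zero, \eqref{eq:osc} also gives $\sup|P_{j,k}\varphi_k|\le Cq^{k-j}$. Therefore the functions $G_j=\sum_{k\ge j}P_{j,k}\varphi_k$ are uniformly bounded, and
\[
d_j=G_j(x_j)-P_{j-1,j}G_j(x_{j-1})
\]
are bounded martingale differences. As $\varphi_j=G_j-P_{j,j+1}G_{j+1}$, telescoping gives
\[
\Bigl|S_n-\sum_{j\le n}d_j\Bigr|\le C.
\]
The concentration bound now follows from the Azuma--Hoeffding inequality. By the Borel--Cantelli Lemma, $S_n/n\to0$ almost surely. This extends to continuous $\varphi$ by uniform approximation.

Let $s_n^2=\sum_{j\le n}\E d_j^2$. This sequence is non-decreasing, and $|s_n-\sqrt{\Var S_n}|\le C$. So it remains to consider the case $s_n\to\infty$. We have $\E(d_j^2\mid\mF_{j-1})=v_j(x_{j-1})$, where
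\[
v_j=P_{j-1,j}(G_j^2)-(P_{j-1,j}G_j)^2\ge0.
\]
Truncating the series for $G_j$ after $L$ terms changes $v_j$ by at most $Cq^L$, and turns it into a function of total variation at most $CL$. For $i\le j$, take $L=j-i+1$ and use~\eqref{eq:osc} to get $\osc P_{i-1,j-1}v_j\le C(j-i+1)q^{j-i}$. Since $v_i\ge0$, it follows that
\[
\bigl|\mathrm{Cov}\bigl(v_i(x_{i-1}),v_j(x_{j-1})\bigr)\bigr|\le C(j-i+1)q^{j-i}\,\E\,v_i(x_{i-1}).
\]
Summing, we obtain $\Var\sum_{j\le n}v_j(x_{j-1})\le Cs_n^2$. Hence $s_n^{-2}\sum_{j\le n}v_j(x_{j-1})\to1$ in probability. The Lindeberg condition holds because the $d_j$ are bounded. Under these two conditions, Brown's martingale Central Limit Theorem~\cite{Br} states that $s_n^{-1}\sum_{j\le n}d_j$ converges in law to the standard normal distribution. This completes the proof of Theorem~\ref{t.erg}. \qed

\section{Concluding remarks}

\subsection{Dependent maps}

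Since Theorem~\ref{t.finite} places no restriction on the laws, it can be applied after conditioning. For instance, let $f_k=\Phi_k(s_{k-1},s_k)$, where $(s_k)$ is a possibly non-homogeneous Markov chain. Given $s_0,s_2,s_4,\dots$, the maps $f_{2j}\circ f_{2j-1}$ are independent, though in general not identically distributed, even for a stationary chain. Theorem~\ref{t.finite} then holds conditionally, with the numbers $\kappa$ computed from the conditional laws.

\subsection{Counter-examples: limits of the statements}

The first example shows that the measures condition at each step, without any uniformity, does not imply contraction.

\begin{example}
Take the maps of Section~\ref{s.sharp} with $q=1$ and with amplitudes $a_n\in(0,1)$ such that $\sum a_n<\infty$. Each $\mu_n$ satisfies the measures condition. However, $\|F_{m,n}\Leb-\Leb\|\le\sum_{k>m}a_k/\pi$, so we are in case (I). The derivatives of the maps $F_n$ are bounded away from zero, and no arc is contracted.
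\end{example}

The second one, modeled on~\cite[Example~6.2]{GK1}, shows that Assumption (K) alone does not imply the Ergodic Theorem.

\begin{example}
Let $\Gamma$ be the group of homeomorphisms that commute with $\Rot_{1/2}$, and let $J=[0,\frac14]$. Let $\mu$ be a law on $\Gamma$ whose support has non-empty interior in $\Gamma$ and consists of maps sending $J$ into itself. A measure with a non-random image would be invariant under a neighborhood of the identity in $\Gamma$, which is impossible. So $\mu$ satisfies the measures condition. The same is true for the law $\mu'$ obtained by composing with $\Rot_{1/2}$ with probability~$\frac12$.

Use $\mu'$ at the times $10^{k^2}$, and $\mu$ at all other times. An orbit starting in $J$ spends each period between these times entirely in $J$ or entirely in $J+\frac12$, according to independent fair coin tosses. If $\varphi$ equals $1$ on $J$ and $0$ on $J+\frac12$, then its time averages at the ends of the periods follow these tosses. Hence they are not asymptotic to any non-random sequence. Here the hull contains the constant sequence $(\mu,\mu,\dots)$, for which $0$ and $\frac12$ form a separated pair.
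\end{example}

Finally, in the generality of Theorem~\ref{t.alt}, convergence in probability cannot be replaced by almost sure convergence.

\begin{example}
Start with a system in case (II) and a non-degenerate closed arc $I$ with $\Prob(I\cap R=\emptyset)>0$. Choose $r_n>0$ with $\Prob(|F_nI|<r_n)\le2^{-n}$. After the map $f_n$, insert a finite non-random string $g_1,g_1^{-1},\dots,g_N,g_N^{-1}$, chosen so that every arc of length at least $r_n$ is sent by some $g_i$ to an arc of length greater than $\frac12$. This changes neither $\kappa_\infty$ nor $R$. But now the images of $I$ almost surely have length greater than $\frac12$ infinitely often.
\end{example}

\end{document}
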